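\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Jumps in the density of states and long range hopping]
{Jumps in the integrated density of states and rationality of long range hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random Schr\"odinger operator on $\Z^d$ with nontrivial hopping of finite range has a continuous integrated density of states, however singular the law of the potential. The known proofs depend on the finite range. We determine all the jumps of the integrated density of states when the hopping is an arbitrary bounded convolution, and the potential is an arbitrary stationary field with trivial tail. This includes the Anderson--Bernoulli model, and also the random deletion of sites. A jump can occur only if the symbol of the hopping agrees with a rational function on a set of positive measure, and its height is then given by an exact formula. In particular there are no jumps, in any dimension, for the fractional Laplacian, for power law hopping, or for Gaussian hopping. The rational exceptions do occur: the one-dimensional Anderson--Bernoulli model with exponential hopping can have a jump.
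\end{abstract}

\maketitle

\section{Introduction}

The integrated density of states of a disordered medium counts its energy levels, per unit volume, up to a given energy. A jump in this function means that a positive fraction of all the levels coincide, and it is a basic problem to decide when this can happen. We will consider the problem for operators on $\ell^2(\Z^d)$ of the form
\begin{equation}\label{H}
(Hu)(x) = \sum_{y \in \Z^d} t(x-y)\,u(y) + V(x)\,u(x).
\end{equation}
The first term, to be denoted $Tu$, is the hopping. It is specified by its \textit{symbol}
$$
h(\theta) = \hat t(\theta) = \sum_{x \in \Z^d} t(x)\, e^{i x \cdot \theta}, \qquad \theta \in \T^d = (\R/2\pi\Z)^d,
$$
of which we ask only that it be real, bounded and measurable. The potential $V$ is a stationary random field. We permit the value $V(x) = \infty$, meaning that the site $x$ is deleted and $H$ is compressed to the sites which remain. Independent thinning of the lattice, or site percolation, is thus the case that the $V(x)$ are independent with values $0$ and $\infty$. The density of states is the measure
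$$
\nu(I) = \Ex\, \langle \delta_0, 1_I(H)\, \delta_0 \rangle ,
$$
to which a deleted site contributes zero. Its distribution function is the integrated density of states, so the jump at energy $E$ is $\nu(\{E\})$.

When $t$ has finite support the matter has long been settled. Continuity for the discrete Laplacian with an ergodic potential was proved by Pastur \cite{Pa80} for $d=1$, and by Craig and Simon \cite{CS83} for general $d$. Delyon and Souillard \cite{DS84} then found a short argument. A solution of the eigenvalue equation in a cube is determined by its values near the boundary, so multiplicities are of the order of the surface rather than the volume. The situation changes if sites are deleted. There are then eigenfunctions of finite support \cite{KE72}, and these produce a dense set of jumps \cite{CCFST86,Ve05}. For operators of finite range this is the only way in which a jump can arise \cite{KLS03,LV09}. A description of the same kind is available for long range percolation graphs \cite{ASV13}, in which each site still has only finitely many neighbours.

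The boundary argument breaks down once $t$ has infinite support, however fast it decays, because every site of a cube is then coupled to the exterior. One can still average over the potential at a single site, in the manner of Wegner \cite{We81}. For independent $V(x)$ this gives continuity provided their law has no atoms, and so it leaves out both the Bernoulli potential and the thinned lattice. In those cases we know of no published result which decides whether there are jumps. This is so even for the fractional Laplacian, whose density of states near the band edge was studied in \cite{GR20}. Our purpose is to answer the question for every symbol $h$.

The only assumption to be made on the stationary field $V$ is that it has \textit{trivial tail}. That is, every event in $\bigcap_F \sigma(V(x) : x \notin F)$, with $F$ running over the finite subsets of $\Z^d$, has probability $0$ or $1$. Independent fields have this property, and so do finitely dependent fields and determinantal processes \cite{Ly03}.

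The answer turns out to depend on an algebraic property of the symbol, and not on the rate of decay of $t$. By a \textit{rational function} on $\T^d$ we mean a quotient $r = \hat a/\hat b$, where $a$ and $b \ne 0$ are finitely supported sequences. If the symbol were $r$, then clearing the denominator would turn the eigenvalue equation into one of finite range,
\begin{equation}\label{local}
a * u + b * \big( (V-E)\, u \big) = 0 .
\end{equation}
Let $\kappa_r(E) \in [0,1]$ be the number, per site, of linearly independent finitely supported solutions of \eqref{local}; the precise definition, which also allows for deleted sites, is in Section \ref{s:formula}. With $|\cdot|$ denoting normalised Lebesgue measure on $\T^d$, our main result is that
\begin{equation}\label{main}
\nu(\{E\}) = \max \Big( 0, \ \sup_r \big( \, |\{h = r\}| + \kappa_r(E) - 1 \, \big) \Big),
\end{equation}
where the supremum is over all rational functions. At most one $r$ gives a positive value.

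Let us call $h$ \textit{nowhere rational} if $|\{h=r\}| = 0$ for every $r$. By \eqref{main} such a symbol has a continuous integrated density of states. This covers the fractional Laplacians, power law hopping and Gaussian hopping. It also shows that the addition of any one of these to the nearest neighbour percolation model, with an arbitrarily small coefficient, removes all of its jumps. In the other direction, \eqref{main} shows that the theorem of Delyon and Souillard does not extend to exponentially decaying hopping. It shows too that, for smooth symbols, a jump need not be accompanied by any eigenfunction of finite support.

The proof has two steps. We enlarge the eigenspace to the space $W$ of those vectors which agree with an eigenfunction on each finite set. In the first step we observe that the image of $W$ under $H-E$ is unaffected by changing the potential at finitely many sites, so that its closure is not random. In the second we show that the smallest non-random subspace containing $W$, suitably interpreted, is defined by rational equations. Several ideas from elsewhere enter the second step. The approximation of stationary objects by block diagonal ones in a rank metric was developed by Elek \cite{El13}. The replacement of an almost invariant subspace by an invariant one is the subject of \cite{Wa98,KP21}, and our use of submodularity for this purpose is modelled on the Harder--Narasimhan filtration. The form of \eqref{main} is that of the rule of Bercovici and Voiculescu \cite{BV98} for the atoms of a free convolution, with rational functions in the place of constants.

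Section \ref{s:dim} sets out the facts we need about dimensions of random subspaces. The two steps are carried out in Section \ref{s:int}, in a setting which makes no reference to operators of the form \eqref{H}. In Section \ref{s:jumps} we deduce \eqref{main} and the resulting conditions for continuity. We also prove a converse, which characterises the nowhere rational symbols. Some explicit evaluations are given in Section \ref{s:ex}, one of which shows that a trivial tail cannot be replaced by ergodicity.

\section{Dimensions of random subspaces}\label{s:dim}

\subsection{Dimension per site}

Fix $m \ge 1$ and let $\cH = \ell^2(\Z^d;\C^m)$. We write $S_x$ for translation by $x$, $P_X$ for the orthogonal projection onto a closed subspace $X$, and $X \vee Y$ for the closure of $X+Y$. For $F \subset \Z^d$ we write $1_F$ for multiplication by its indicator function, and set $X|_F = 1_F X$. The cube $\{0,\dots,L-1\}^d$ is denoted $Q_L$.

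Let $\Z^d$ act on a probability space by measure preserving maps $\tau_x$. A measurable, uniformly bounded family of operators $A_\omega$ on $\cH$ is \textit{$L$-stationary} if $A_{\tau_x\omega} = S_x A_\omega S_x^{-1}$ for all $x \in L\Z^d$. Such families form a von Neumann algebra, on which $L^{-d}\, \Ex \Tr (1_{Q_L} A)$ is a finite, faithful, normal trace; see e.g.~\cite{LPV07}. A random closed subspace $X$ is $L$-stationary if $P_X$ is, and we then set
\begin{equation}\label{Dim}
\Dim X = L^{-d}\, \Ex \Tr (1_{Q_L} P_X).
\end{equation}
This number is unchanged if $L$ is replaced by a multiple, or if $X$ is translated. \textit{Stationary} will mean $1$-stationary, and a stationary subspace which is not random will be called \textit{invariant}. Independent copies are realised on a product space with the diagonal action. Intersections, closed sums and closed images preserve both measurability and stationarity.

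The following rules hold in any finite von Neumann algebra \cite[Ch.~1]{Lu02}. The function $\Dim$ is continuous along monotone sequences of subspaces. If $X \subset Y$ then $\Dim X \le \Dim Y$, with equality only if $X=Y$ almost surely. For an $L$-stationary operator $A$, the polar decomposition of $AP_X$ gives
\begin{equation}\label{rn}
\Dim X = \Dim (X \cap \ker A) + \Dim \overline{AX},
\end{equation}
and the choice $A = 1 - P_Y$ then gives
\begin{equation}\label{mod}
\Dim (X \vee Y) + \Dim (X \cap Y) = \Dim X + \Dim Y .
\end{equation}
It follows from \eqref{mod} that
$$
D(X,Y) = \Dim X + \Dim Y - 2 \Dim (X \cap Y)
$$
is a metric. Since $(X \vee Y) \cap N$ contains $(X \cap N) \vee (Y \cap N)$, it follows also that
\begin{equation}\label{sub}
D(X \vee Y, N) + D(X \cap Y, N) \le D(X,N) + D(Y,N).
\end{equation}

We reserve $\dim$ for the ordinary dimension. If an $L$-stationary subspace is a direct sum $Y = \bigoplus_{x \in L\Z^d} Y_x$, with $Y_x$ supported in $x + Q_L$, we call it a \textit{block subspace}. In this case $\Dim Y = L^{-d}\, \Ex \dim Y_0$.

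\subsection{Rational subspaces}

Let $\cR_L$ be the family of closures $\overline M$, where $M$ is a linear space of finitely supported elements of $\cH$ which is preserved by translations from $L\Z^d$. The members of $\cR_1$ will be called \textit{rational subspaces}.

\begin{prop}\label{P:rat}
The family $\cR_L$ is closed under $\vee$, under $\cap$, and under all translations. Two distinct rational subspaces are at distance $D \ge 1$.
\end{prop}

\begin{proof}
The translations from $L\Z^d$ generate a ring of Laurent polynomials in $d$ variables. The space $M$ is a submodule of a free module of rank $mL^d$ over this ring, and so it is finitely generated. Take the Fourier transform with respect to $L\Z^d$. The generators become the columns of a matrix $G(\theta)$ of trigonometric polynomials, and $\overline M$ becomes the space of square integrable functions whose value lies in the range of $G(\theta)$ for almost every $\theta$. A nonzero trigonometric polynomial vanishes only on a null set. Hence $G(\theta)$ almost everywhere has the rank of the module, and
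\begin{equation}\label{rank}
\Dim \overline M = L^{-d} \rank M .
\end{equation}

Closure under $\vee$ and translations is clear. Ranks of submodules satisfy the identity \eqref{mod}, so \eqref{rank} shows that $\overline{M \cap M'}$ has the same dimension as the space $\overline M \cap \overline{M'}$ which contains it. The two are therefore equal. Finally, for $L=1$ it follows from \eqref{rank} that $D$ takes integer values.
\end{proof}

For $m=2$ the rank is $0$, $1$ or $2$. The rational subspaces are then $\{0\}$, $\cH$, and the spaces
\begin{equation}\label{lines}
\{ (u,v) \in \cH : a*u + b*v = 0 \},
\end{equation}
where $a$ and $b$ are finitely supported and not both zero.

\subsection{Local closure}

The \textit{local closure} of a closed subspace $K \subset \cH$ is
$$
K^{\loc} = \{ w \in \cH : 1_F w \in K|_F \ \text{for every finite } F \subset \Z^d \}.
$$
This is a closed subspace containing $K$, and it is stationary if $K$ is. It can be much larger than $K$. For example, with $m=1$ the local closure of any nonzero invariant subspace is all of $\cH$. Its advantage is that it can be approximated by the block subspaces
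$$
K^{(L)} = \bigoplus_{x \in L\Z^d} K|_{x + Q_L} \ \supset \ K^{\loc}.
$$

\begin{prop}\label{P:loc}
If $K$ is stationary then $\Dim K^{(L)} \to \Dim K^{\loc}$ as $L \to \infty$.
\end{prop}

\begin{proof}
For finite $F$ let $R_F$ be the space of vectors which are supported in $F$ and orthogonal to $K$. The orthogonal complement of $K^{\loc}$ is the closure of $\bigcup_F R_F$, so
$$
\rho_n := \Ex \Tr \big( 1_{\{0\}} P_{R_{[-n,n]^d}} \big) \ \uparrow \ m - \Dim K^{\loc} \qquad (n \to \infty).
$$
The orthogonal complement of $K^{(L)}$ is the direct sum of the spaces $R_{x+Q_L}$. If $y + [-n,n]^d \subset Q_L$ then stationarity gives $\Ex \Tr (1_{\{y\}} P_{R_{Q_L}}) \ge \rho_n$. For $L > 2n$ there are $(L-2n)^d$ such points $y$, and thus
$$
(1 - 2n/L)^d \rho_n \ \le \ m - \Dim K^{(L)} \ \le \ m - \Dim K^{\loc}.
$$
Now let $L \to \infty$, and then $n \to \infty$.
\end{proof}

\section{Intersection of an invariant subspace with random local constraints}\label{s:int}

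\subsection{Rationality of the hull}

Let $W$ be a stationary random subspace. The orthogonal complement of the kernel of the operator $\Ex P_W$ is the smallest non-random closed subspace which contains $W$ almost surely. We call it the \textit{hull} of $W$. The hull is invariant, and in general there is nothing more to be said about it. For a local closure, however, it has a very particular form.

\begin{prop}\label{P:hull}
Let $K$ be any stationary random closed subspace of $\cH$. Then the hull $\cN$ of $W = K^{\loc}$ is a rational subspace.
\end{prop}

\begin{proof}
Fix $\epsilon > 0$. We approximate $\cN$ first by a random block subspace, then by a periodic one, and lastly by a rational one.

Let $K_1, K_2, \dots$ be independent copies of $K$, with local closures $W_1, W_2, \dots$, and set $N_j = W_1 \vee \dots \vee W_j \subset \cN$. Apply the strong law of large numbers to the matrix entries of $j^{-1}(P_{W_1} + \dots + P_{W_j})$. It shows that, almost surely, these operators converge weakly to $\Ex P_W$. On this event a vector orthogonal to all the $W_i$ is orthogonal to $\cN$. Hence $N_j$ increases to $\cN$, and we can fix $j$ so that $D(N_j,\cN) \le \epsilon/2$.

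The block subspace $Y = K_1^{(L)} \vee \dots \vee K_j^{(L)}$ contains $N_j$. Enlarging the $W_i$ one at a time and using \eqref{mod}, we see that
$$
\Dim Y - \Dim N_j \le j \, \big( \Dim K^{(L)} - \Dim W \big).
$$
By Proposition \ref{P:loc} we can fix $L$ so that the right-hand side is at most $\epsilon/2$. Then $D(Y,\cN) \le \epsilon$.

Next let $Y'$ be an independent copy of $Y$. Because $\cN$ is not random we have $D(Y',\cN) \le \epsilon$ as well, and so
$$
L^{-d}\, \Ex \big( \dim Y_0 + \dim Y'_0 - 2 \dim (Y_0 \cap Y'_0) \big) = D(Y,Y') \le 2\epsilon .
$$
By Fubini's theorem the same bound holds with $Y_0'$ replaced by some fixed space $U$ of vectors supported in $Q_L$. The periodic subspace $Y^\circ = \bigoplus_{x \in L\Z^d} S_x U$ therefore satisfies $D(Y,Y^\circ) \le 2\epsilon$. It belongs to $\cR_L$, and thus
$$
\gamma := \inf_{Z \in \cR_L} D(Z,\cN) \le 3 \epsilon .
$$

For $Z \in \cR_L$ put $e(Z) = D(Z,\cN) - \gamma \ge 0$. By \eqref{sub} and Proposition \ref{P:rat},
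$$
e(Z \vee Z') \le e(Z) + e(Z') - e(Z \cap Z') \le e(Z) + e(Z').
$$
Also $e(S_x Z) = e(Z)$ for all $x \in \Z^d$, since $\cN$ is invariant. Choose $Z$ with $e(Z) \le \epsilon L^{-d}$, and let $Z_\epsilon$ be the closed sum of its $L^d$ translates $S_x Z$, $x \in Q_L$. Then $Z_\epsilon \in \cR_1$ and $e(Z_\epsilon) \le \epsilon$, so that $D(Z_\epsilon,\cN) \le 4\epsilon$.

The rational subspaces $Z_\epsilon$ with $\epsilon < 1/8$ are at mutual distance less than $1$. By Proposition \ref{P:rat} they all coincide, and letting $\epsilon \to 0$ shows that they are equal to $\cN$.
\end{proof}

\subsection{The dimension of the intersection}

Fix a finite set $F_0 \subset \Z^d$, and let $(\xi_x)_{x \in \Z^d}$ be a stationary random field whose values are linear subspaces of $(\C^m)^{F_0}$. We think of $\xi_x$ as a set of linear constraints imposed near $x$. The vectors which obey all the constraints form the stationary subspace
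\begin{equation}\label{X}
X = \big\{ k \in \cH : (k(x+y))_{y \in F_0} \in \xi_x \ \text{for all } x \in \Z^d \big\}.
\end{equation}
Let $\cG$ be an arbitrary invariant subspace. For any invariant $\cN$, the spaces $\cN \cap \cG$ and $\cN \cap X$ both lie in $\cN$, and so \eqref{mod} gives
\begin{equation}\label{lower}
\Dim (\cN \cap \cG \cap X) \ge \Dim (\cN \cap \cG) + \Dim (\cN \cap X) - \Dim \cN .
\end{equation}
The next result says that $\cG$ and $X$ meet no more than they are forced to by \eqref{lower}, with $\cN$ restricted to be rational.

\begin{theorem}\label{T:int}
If the field $(\xi_x)$ has trivial tail, then
\begin{equation}\label{int}
\Dim (\cG \cap X) = \max_{\cN \in \cR_1} \Big( \Dim (\cN \cap \cG) + \Dim (\cN \cap X) - \Dim \cN \Big).
\end{equation}
\end{theorem}

\begin{proof}
In view of \eqref{lower}, it suffices to find one rational $\cN$ for which the expression on the right is at least $\Dim(\cG \cap X)$. Put
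$$
K = \cG \cap X, \qquad W = K^{\loc}, \qquad A = 1 - P_{\cG}.
$$
Each constraint in \eqref{X} involves only finitely many sites, so $W \subset X$. Hence $W \cap \ker A = K$, and \eqref{rn} gives
\begin{equation}\label{i1}
\Dim K = \Dim W - \Dim \overline{AW}.
\end{equation}

We claim that $\overline{AW}$ is not random. Let $F$ be finite, and let $K_F$ consist of those $k \in K$ which vanish on $F' = F + F_0$. A vector vanishing on $F'$ automatically obeys the constraints at the sites of $F$. Thus $K_F$ is a function of $(\xi_x)_{x \notin F}$ alone. Moreover
\begin{equation}\label{split}
W = K + K_F^{\loc}.
\end{equation}
The right-hand side is plainly contained in the left. Conversely, given $w \in W$, choose $k \in K$ equal to $w$ on $F'$. For any finite $F'' \supset F'$ there is a $k'' \in K$ equal to $w$ on $F''$. Then $k'' - k$ belongs to $K_F$, and agrees with $w-k$ on $F''$. So $w - k \in K_F^{\loc}$, which proves \eqref{split}.

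Since $AK = \{0\}$, we see from \eqref{split} that $AW = A K_F^{\loc}$. The matrix entries of the projection onto $\overline{AW}$ are therefore measurable functions of $(\xi_x)_{x \notin F}$, and this for every finite $F$. As the tail is trivial, $\overline{AW}$ is almost surely equal to a fixed subspace $\cY$, as claimed.

Now let $\cN$ be the hull of $W$, which is rational by Proposition \ref{P:hull}. The non-random closed subspace $\{ w : Aw \in \cY \}$ contains $W$ almost surely, and so it contains $\cN$. Hence $\overline{A\cN} = \cY$, and a second application of \eqref{rn} gives
\begin{equation}\label{i2}
\Dim \overline{AW} = \Dim \overline{A \cN} = \Dim \cN - \Dim (\cN \cap \cG).
\end{equation}
Substitute \eqref{i2} in \eqref{i1}, and use the inclusion $W \subset \cN \cap X$.
\end{proof}

\section{Jumps of the integrated density of states}\label{s:jumps}

\subsection{The height of a jump}\label{s:formula}

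To apply Theorem \ref{T:int} to the operator \eqref{H} we take $m=2$, and write the elements of $\cH$ as pairs $(u,v)$ of scalar sequences. For $s \in \R$ let $\lambda(s) \subset \C^2$ be the line spanned by $(1,s)$, and let $\lambda(\infty)$ be the line spanned by $(0,1)$. Fix $E \in \R$, and define
\begin{equation}\label{GX}
\begin{aligned}
\cG &= \{ (u,v) : Tu + v = 0 \}, \\
X &= \{ (u,v) : (u(x),v(x)) \in \lambda(V(x) - E) \ \text{for all } x \}.
\end{aligned}
\end{equation}
Both spaces have $\Dim = 1$, and $X$ is of the form \eqref{X} with $F_0 = \{0\}$. A pair $(u,v) \in \cG$ lies in $X$ precisely when $u$ vanishes at the deleted sites, and $Tu + (V-E)u = 0$ at the others. So the map $(u,v) \mapsto u$ is a bijection from $\cG \cap X$ onto $\ker (H-E)$, and by \eqref{rn}
\begin{equation}\label{nuE}
\nu(\{E\}) = \Dim (\cG \cap X).
\end{equation}
No moment condition on $V$ is needed here.

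For a rational function $r = \hat a/\hat b$ let $\cG_r$ be the space \eqref{lines}. It consists of the pairs with $\hat v = - r \hat u$. We can now give the precise definition
\begin{equation}\label{kappa}
\kappa_r(E) = \Dim (\cG_r \cap X).
\end{equation}
When no sites are deleted, the conditions defining $\cG_r \cap X$ reduce to \eqref{local}.

\begin{theorem}\label{T:main}
Let $h$ be real, bounded and measurable. Let $V$ be a stationary field with values in $\R \cup \{\infty\}$ and with trivial tail. Then \eqref{main} holds for every $E \in \R$. If $\nu(\{E\}) > 0$, exactly one rational function $r$ makes $|\{h=r\}| + \kappa_r(E) - 1$ positive. Almost surely, the Fourier transform of every eigenfunction with eigenvalue $E$ then vanishes almost everywhere outside the set $\{h = r\}$.
\end{theorem}

\begin{proof}
We evaluate the expression in \eqref{int} for each rational subspace. It is zero for $\cN = \{0\}$ and for $\cN = \cH$. The case $b=0$ of \eqref{lines} is the space $\{u=0\}$, which meets $\cG$ trivially, and so gives a value which is at most zero. The remaining rational subspaces are the $\cG_r$. An element of $\cG$ belongs to $\cG_r$ if and only if $(h-r)\hat u = 0$. Thus $\Dim (\cG_r \cap \cG) = |\{h=r\}|$, while $\Dim \cG_r = 1$. Together with \eqref{nuE} and \eqref{kappa} this gives \eqref{main}.

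Suppose $r \ne r'$. The sets $\{h=r\}$ and $\{h=r'\}$ intersect in a null set, so their measures sum to at most $1$. Also $\cG_r \cap \cG_{r'} = \{0\}$, so by \eqref{mod} we have $\kappa_r(E) + \kappa_{r'}(E) \le \Dim X = 1$. Hence $r$ and $r'$ cannot both give a positive value.

Finally, for the $r$ which does, \eqref{lower} shows that $\cG_r \cap \cG \cap X$ has the same dimension as $\cG \cap X$. So $\cG \cap X \subset \cG_r \cap \cG$ almost surely, which is the last assertion.
\end{proof}

The quantity $\kappa_r(E)$ belongs to a problem of finite range, and so the methods of \cite{DS84,LV09} apply to it. Order $\Z^d$ lexicographically, and let $z_0$ be the first point at which $a$ and $b$ are not both zero. Put
$$
v_r = E - a(z_0)/b(z_0),
$$
with $v_r = \infty$ if $b(z_0) = 0$.

\begin{prop}\label{P:kappa}
Let $J_L$ be the space of those elements of $\cG_r \cap X$ which are supported in $Q_L$. Then
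\begin{equation}\label{count}
\kappa_r(E) = \lim_{L \to \infty} L^{-d}\, \Ex \dim J_L \ \le \ \Prob \big( V(0) = v_r \big).
\end{equation}
Almost surely the finitely supported elements of $\cG_r \cap X$ are dense in it.
\end{prop}

\begin{proof}
Write $J = \cG_r \cap X$. The elements of $J$ supported in the cubes $x + Q_L$, $x \in L\Z^d$, span a block subspace of $J$ with dimension $L^{-d}\, \Ex \dim J_L$. So this number is at most $\kappa_r(E)$.

Suppose that $a$ and $b$ are supported in $[-n,n]^d$. Let $k \in J$ vanish at all sites of $Q_L$ within distance $2n$ of the complement, in the maximum norm. Then $1_{Q_L} k \in J_L$. Indeed each of the equations \eqref{lines} either involves only sites of $Q_L$, or involves only sites at which $1_{Q_L}k$ vanishes. It follows that $\dim J_L \ge \dim J|_{Q_L} - {\rm O}(L^{d-1})$. Since $L^{-d}\, \Ex \dim J|_{Q_L} = \Dim J^{(L)} \ge \Dim J$, this proves the equality in \eqref{count}. It also shows that the closed span of the finitely supported elements of $J$ has the same dimension as $J$, and hence is equal to $J$.

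For the inequality, let $(u,v) \in J_L$ be nonzero, and let $y$ be the first point of its support. The equation \eqref{lines} at the site $y + z_0$ reads $a(z_0) u(y) + b(z_0) v(y) = 0$. As $(u(y),v(y))$ spans the line $\lambda(V(y)-E)$, this forces $V(y) = v_r$. An element of $J_L$ is therefore determined by its values at the sites where $V = v_r$, and at each such site the value lies in a given line. Hence $\dim J_L$ is at most the number of these sites in $Q_L$.
\end{proof}

As a check, suppose that $h = r$ is a nonconstant real trigonometric polynomial. Then we may take $b = \delta_0$, and $z_0 \ne 0$ because the support of $a$ is symmetric. So $v_r = \infty$, and there are no jumps unless sites are deleted. This is the theorem of Delyon and Souillard, for the class of potentials considered here.

\subsection{Conditions for continuity}

Throughout this subsection $V$ is as in Theorem \ref{T:main}.

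\begin{cor}\label{C:cont}
Let $p_*$ be the mass of the largest atom in the law of $V(0)$. If $|\{h=r\}| \le 1 - p_*$ for every rational function $r$, then the integrated density of states is continuous. In particular it is continuous whenever $h$ is nowhere rational.

If $t$ decays exponentially, there is the following alternative. Either $h$ is not a rational function, and there are no jumps. Or $h$ is a rational function, and at each jump the eigenspace is almost surely spanned by eigenfunctions of finite support.
\end{cor}

\begin{proof}
The first part follows from \eqref{main} and \eqref{count}. If $t$ decays exponentially then $h$ is real analytic. So if $\hat b h = \hat a$ on a set of positive measure, then $\hat b h = \hat a$ everywhere. In that case $\cG = \cG_r$, and the last assertion of Proposition \ref{P:kappa} applies.
\end{proof}

The models of long range hopping in common use have nowhere rational symbols.

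\begin{cor}\label{C:models}
In every dimension, the integrated density of states is continuous in each of the following cases.
\begin{enumerate}
\item[(a)] $h(\theta) = \big( \sum_{j=1}^d (2 - 2\cos\theta_j) \big)^\sigma$, where $\sigma > 0$ is not an integer.
\item[(b)] $t(x) = |x|^{-\alpha}$ for $x \ne 0$ and $t(0) = 0$, where $|x|$ is the Euclidean norm and $\alpha > d$.
\item[(c)] $t$ has infinite support and decays faster than every exponential.
\end{enumerate}
The same is true if any nonzero real multiple of one of these is added to a hopping of finite range.
\end{cor}

\begin{proof}
The class of nowhere rational symbols is preserved by multiplication by nonzero real constants, and by the addition of trigonometric polynomials. So it is enough to show that the three symbols belong to it. Each is continuous, and real analytic on the connected set $\T^d \setminus \{0\}$; in case (b) this follows from \eqref{ewald} below. If $\hat b h = \hat a$ on a set of positive measure, with $b \ne 0$, then this identity holds everywhere. We will derive a contradiction.

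In case (c), $h$ is a holomorphic function of the variables $e^{i\theta_j}$ throughout $(\C \setminus \{0\})^d$. A rational function with this property is a Laurent polynomial, and $h$ is not one.

In the other two cases choose a unit vector $\eta$ such that $\hat b(s\eta)$ does not vanish identically in $s$. Then $h(s\eta)$ is a bounded quotient of analytic functions, and so is analytic at $s=0$. Being even, it is an analytic function of $s^2$. This is false in case (a), where $h(s\eta) \sim |s|^{2\sigma}$.

In case (b), write $|x|^{-\alpha}$ as a Gamma integral of $e^{-w|x|^2}$, and apply Poisson summation in the range $w<1$. This gives
\begin{equation}\label{ewald}
h(\theta) = f(\theta) + \frac{\pi^{d/2}}{\Gamma(\alpha/2)} \sum_{k \in \Z^d} \phi\big( |\theta - 2\pi k|^2 \big),
\qquad
\phi(y) = \int_0^1 w^{(\alpha-d)/2 - 1} e^{-y/4w}\, dw ,
\end{equation}
with $f$ even and entire. The terms with $k \ne 0$ have a sum which is even and analytic near $\theta=0$. So $\phi$ would have to extend analytically across $y = 0$. But its $j$th derivative is unbounded as $y \downarrow 0$ when $j \ge (\alpha-d)/2$.
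\end{proof}

\subsection{Random perturbations of finite range}

The potential can be replaced by any bounded self-adjoint operator of the form
\begin{equation}\label{B}
(Bu)(x) = \sum_{y \in F_0} B_x(y)\, u(x+y),
\end{equation}
where $F_0 \ni 0$ is finite and the field of coefficients $(B_x)$ is stationary with trivial tail. Random bonds and random magnetic phases are examples. We now take $X = \{(u,v) : v = (B-E)u\}$, which is again of the form \eqref{X} and has $\Dim X = 1$. With $\kappa_r(E)$ defined by \eqref{kappa}, the proof of Theorem \ref{T:main} gives \eqref{main} for $T+B$ without change. For this larger class our sufficient condition is also necessary.

\begin{prop}\label{P:conv}
The integrated density of states of $T+B$ is continuous for every such $B$ if and only if $h$ is nowhere rational.
\end{prop}

\begin{proof}
One direction follows from \eqref{main}. For the other, suppose that $|\{h=r\}| > 0$, where $r = \hat a/\hat b$ and $a,b$ are supported in $[-n,n]^d$. The imaginary part of $\hat a \, \overline{\hat b}$ is a trigonometric polynomial which vanishes on a set of positive measure, so it is zero. We will construct a $B$ with $\kappa_r(0)$ as close to $1$ as we please.

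Attach independent uniform labels to the sites. For a large integer $R$, let $c(x)$ be the site with the largest label in $x + [-R,R]^d$, and call the level sets of $c$ the cells. Call $x$ interior if $x + [-n,n]^d$ lies in a single cell. The origin is interior whenever the largest label in $[-R-n,R+n]^d$ occurs in $[-R+n,R-n]^d$. So the probability $p_R$ of being interior tends to $1$ as $R \to \infty$.

For a cell $C$, consider the vectors $b*g$ with $g$ supported on the interior sites of $C$. They form a subspace of $\ell^2(C)$; let $P$ be the projection onto it. Since convolution by $b$ is injective, we can define a map $\Phi$ from this subspace to $\ell^2(C)$ by $\Phi(b*g) = -a*g$. It is symmetric, because $\hat a \, \overline{\hat b}$ is real. Therefore
$$
B_C = \Phi P + (\Phi P)^* - P \Phi P
$$
is a self-adjoint extension of $\Phi$ to $\ell^2(C)$.

Let $B$ be the direct sum of the $B_C$. The cells have diameter at most $2R$, and $B_C$ depends only on the shape of $C$. So $B$ is bounded and of the form \eqref{B}. Each $B_x$ is a function of the labels within a fixed distance of $x$, so the tail is trivial. At $E=0$ the space $\cG_r \cap X$ contains $(b*g, -a*g)$ for every $g \in \ell^2$ supported on the interior sites. Hence $\kappa_r(0) \ge p_R$ by \eqref{rn}, and for large $R$ the formula \eqref{main} gives a jump at $0$.
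\end{proof}

\section{Explicit evaluations}\label{s:ex}

We first consider exponential hopping in one dimension. For $0 < q < 1$ take
$$
t(x) = q^{|x|}, \qquad h(\theta) = r(\theta) = \frac{1-q^2}{1 + q^2 - 2q\cos\theta}.
$$
Let the $V(x)$ be independent, equal to $v_1 = -(1-q^2)/(1+q^2)$ with probability $p \in (0,1)$, and equal to $0$ otherwise. With $\hat b = 1 + q^2 - 2q\cos\theta$, the substitution $u = b*g$ is invertible on $\ell^2(\Z)$. It turns $Hu=0$ into $(1-q^2)g + V\,(b*g) = 0$, that is,
$$
g(x) = 0 \quad \text{if } V(x) = 0, \qquad\qquad g(x-1) + g(x+1) = 0 \quad \text{if } V(x) = v_1 .
$$
These equations decouple over the maximal runs of sites with $V = v_1$. A run of length $l$ carries one solution if $l$ is odd, and none if $l$ is even. Such runs have density $(1-p)^2p^l$, and summing over odd $l$ gives
\begin{equation}\label{expjump}
\nu(\{0\}) = \kappa_r(0) = \frac{p(1-p)}{1+p}.
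\end{equation}
Thus the Anderson--Bernoulli model with exponentially decaying hopping can have a discontinuous integrated density of states.

Now add to this symbol a smooth real function which is nonzero precisely on an open arc. Suppose the measure $\mu$ of the arc is less than the quantity \eqref{expjump}. The hopping still decays faster than every power, and $|\{h=r\}| = 1-\mu$. By Theorem \ref{T:main} the jump survives, with
$$
\nu(\{0\}) = \frac{p(1-p)}{1+p} - \mu .
$$
The same theorem shows that the Fourier transform of every eigenfunction at this energy vanishes on the arc. So none of them has finite support, or even exponential decay. The description of jumps by finitely supported eigenfunctions, which by Corollary \ref{C:cont} extends to analytic symbols, therefore fails for smooth ones.

Next suppose that $h$ takes only finitely many values. The only rational functions with $|\{h=r\}|>0$ are then constants, and for a constant $c$ the definition \eqref{kappa} gives $\kappa_c(E) = \Prob(V(0) = E-c)$. Hence
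\begin{equation}\label{free}
\nu(\{E\}) = \max \Big( 0, \ \max_c \big( |\{h=c\}| + \Prob(V(0) = E-c) - 1 \big) \Big).
\end{equation}
For real valued $V$ these are exactly the atoms that $T+V$ would have if the two terms were freely independent \cite{BV98}, although in general they are not.

For example, let $h$ be the indicator function of a set $I$. If $I$ is an arc, $T$ is the discrete sine kernel. Let each site be retained, with $V(x)=0$, with probability $p$, and otherwise deleted. Then \eqref{free} gives atoms of mass $\max(0,p-|I|)$ at $0$ and $\max(0,p+|I|-1)$ at $1$, and no others. This can be checked against a known result. Take the retained sites to form the determinantal process with kernel $T$, so that $p = |I|$. The absence of an atom at $0$ is then equivalent, by \eqref{mod}, to the theorem of Lyons \cite{Ly03} that the corresponding exponentials are complete in $L^2(I)$.

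Our last example concerns the hypothesis on the tail. Take $d=1$ and $h(\theta) = e^{\cos\theta}$, which falls under case (c) of Corollary \ref{C:models}. Let $V(x) = \zeta\,(-1)^x$, where $\zeta = \pm1$ is a uniform random sign. This field is stationary and ergodic. It couples the frequency $\theta$ only to $\theta + \pi$, and so $H$ is the direct integral of the matrices
$$
\begin{pmatrix} e^{\cos\theta} & \zeta \\ \zeta & e^{-\cos\theta} \end{pmatrix}, \qquad 0 \le \theta < \pi .
$$
Each has rank one, and so $\nu(\{0\}) = 1/2$. Thus Theorem \ref{T:main} is false for general ergodic potentials.

In summary, for disorder with trivial tail every jump of the integrated density of states is inherited from a problem of finite range, namely \eqref{local}. The height of the jump is the density of solutions of that problem, less the measure of the set on which the symbol differs from the rational function in question. Our method is qualitative in one respect. Unlike that of Craig and Simon it gives no modulus of continuity, and we do not know the correct modulus in any of the cases of Corollary \ref{C:models}.

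\end{document}
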